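\documentclass[a4paper,10pt,fleqn]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}
\usepackage{theorem}

\theoremstyle{break}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{de}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{nota}{Notation}
\newtheorem{conj}{Conjecture}
{\theorembodyfont{\rmfamily}\newtheorem{rem}{Remark}}

\newenvironment{pf}{\noindent\textbf{PROOF}\par}{\hfill$\Box$\par\medskip}

\title{Generalized Chebyshev polynomials and subword order:\\ a proof by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

In this paper we give a short proof of Tomie's theorem, which identifies
certain M\"obius values of a generalized subword order with the coefficients of
generalized Chebyshev polynomials. The Chebyshev recurrence, together with its
initial value, is obtained by evaluating one finite double sum in two ways.

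\section{INTRODUCTION}

The M\"obius function of ordinary subword order was found by Bj\"orner
\cite{bjo}. Sagan and Vatter \cite{sv} extended his formula to words whose
letters lie in a rooted forest. For the smallest poset which is not a rooted
forest they made the following conjecture, which is also recorded in \cite{bs}.

\begin{conj}[\cite{sv}]\label{conj}
Let $P=\{a,b,c\}$, with $a<c$ and $b<c$ as its only strict relations. For
$0\le i\le j$, the M\"obius value $\mu(a^i,c^j)$ in $P^*$ equals the
coefficient of $X^{j-i}$ in the Chebyshev polynomial of the first kind
$T_{i+j}(X)$.
\end{conj}

Tomie \cite{tom} settled this in a stronger form. For an integer $s\ge1$, let
$P_s$ consist of pairwise incomparable elements $a_1,\dots,a_s$ and one element
$c$ above all of them.

\begin{de}[generalized Chebyshev polynomials \cite{tom}]\label{cheb}
Set $T^s_0(X)=1$, $T^s_1(X)=(s-1)X$, and
\[
T^s_{k+1}(X)=sX\,T^s_k(X)-T^s_{k-1}(X)\qquad(k\ge1).
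\]
\end{de}

\begin{thm}[\cite{tom}]\label{main}
Let $s\ge1$ and $0\le m\le n$. In $P_s^*$, the value $\mu(a_1^m,c^n)$ equals
the coefficient of $X^{n-m}$ in $T^s_{m+n}(X)$.
\end{thm}

We know of two earlier proofs. Tomie's proof counts chains with signs, and in
its arXiv version it passes through twenty lemmas. McNamara and Sagan \cite{ms}
use discrete Morse theory to prove a formula for the M\"obius function of $P^*$
for a general poset $P$. They then deduce Theorem \ref{main} by comparison with
a closed form for $T^s_k(X)$.

Our proof uses only the definitions of the order and of $\mu$. It needs no
enumeration of chains or embeddings, no infinite series, and no closed form for
either side of the theorem. We write down a linear identity for the order
relation (Lemma \ref{zeta}) and multiply it by $\mu$ on both sides. The result
(Lemma \ref{rec}) is Definition \ref{cheb}, read coefficient by coefficient. A
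closing remark shows that the same computation proves the general formula of
\cite{ms}.

Several ingredients have precedents. The recurrence of Lemma \ref{rec} is the
one which Tomie reaches at the end of his argument, so only its derivation is
ours. The closest earlier method is that of Bj\"orner and Reutenauer \cite{br}
for antichains and of Bj\"orner and Sagan \cite{bs} for chains. They encode the
zeta function by noncommutative power series and check that an explicit second
series inverts it. Proposition \ref{last} below is the familiar one-letter step
of the rightmost embedding used in \cite{bs}. For antichains there is also an
inductive proof of Bj\"orner's formula by Warnke, which we know only through
its mention in \cite{sv}.

\section{PRELIMINARIES}

In this section $P$ is a poset in which every element has finitely many
elements below it.

\begin{de}[\cite{sv}]
Let $P^*$ be the set of finite words over $P$, including the empty word
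$\emptyset$. An embedding of $p_1\cdots p_k$ into $q_1\cdots q_l$ is a sequence
$1\le j_1<\cdots<j_k\le l$ with $p_i\le q_{j_i}$ for all $i$. In the
generalized subword order, $u\le v$ means that $u$ has an embedding into $v$.
\end{de}

\begin{nota}
The symbol $[A]$ is $1$ if the statement $A$ is true and $0$ otherwise. If $u$
is a nonempty word, $u^-$ is $u$ with its last letter removed.
\end{nota}

Every word has finitely many words below it. The M\"obius function $\mu$ of
$P^*$ is the two-sided inverse of the zeta function \cite[Chapter 3]{sta}. That
is, $\mu(x,y)=0$ unless $x\le y$, and for all words $x,y$,
\begin{equation}\label{inv}
\sum_{u}\mu(x,u)\,[u\le y]\;=\;[x=y]\;=\;\sum_{v}[x\le v]\,\mu(v,y).
\end{equation}

\begin{prop}\label{last}
Let $u$ be a word ending in the letter $p$. For every word $v$ and every letter
$q$,
\[
[u\le vq]=
\begin{cases}
[u^-\le v] & \text{if } p\le q,\\
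[u\le v] & \text{if } p\not\le q.
\end{cases}
\]
\end{prop}

\begin{pf}
Any embedding of $u$ into $vq$ places $u^-$ inside $v$. If $p\le q$, then
conversely any embedding of $u^-$ into $v$ extends to $u$ by sending $p$ to the
last position. If $p\not\le q$, no embedding of $u$ uses the last position of
$vq$.
\end{pf}

\section{MAIN RESULTS}

We now take $P=P_s$ and prove Theorem \ref{main}.

\begin{lem}\label{zeta}
For all words $u$ and $v$,
\begin{equation}\label{key}
[u\le vc]-\sum_{i=1}^s[u\le va_i]+s\,[u\le v]=
\begin{cases}
[u^-\le v] & \text{if $u$ ends in $c$},\\
[u\le v] & \text{otherwise}.
\end{cases}
\end{equation}
\end{lem}

\begin{pf}
If $u$ is empty, the identity reads $1-s+s=1$. Otherwise we apply Proposition
\ref{last}. If $u$ ends in $c$, the first term is $[u^-\le v]$ and each of the
$s$ summands is $[u\le v]$. If $u$ ends in $a_j$, the first term cancels the
summand $i=j$, and each of the other $s-1$ summands is $[u\le v]$.
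\end{pf}

For $m,n\ge0$ put $f(m,n)=\mu(a_1^m,c^n)$, and put $f(-1,n)=0$. Note that
$f(0,0)=1$, and that $f(m,n)=0$ when $m>n$.

\begin{lem}\label{rec}
For all $m,n\ge0$,
\[
s\,f(m,n)-f(m-1,n)=f(m,n+1)+[m=n=0].
\]
\end{lem}

\begin{pf}
Let $x=a_1^m$. Multiply \eqref{key} by $\mu(x,u)\,\mu(v,c^n)$ and sum over all
words $u$ and $v$. The sums are finite, since a nonzero term requires $v$ to
have at most $n$ letters and $u$ at most $n+1$.

On the left side we sum over $u$ first. By \eqref{inv} we get
\[
\sum_v\Bigl([x=vc]-\sum_{i=1}^s[x=va_i]+s\,[x=v]\Bigr)\mu(v,c^n).
\]
The word $x$ does not end in $c$, and $x=va_i$ holds exactly when $m\ge1$,
$i=1$ and $v=a_1^{m-1}$. So this sum is $s\,f(m,n)-f(m-1,n)$.

On the right side we sum over $v$ first. By \eqref{inv} we get
\[
\sum_{u\text{ ends in }c}\mu(x,u)\,[u^-=c^n]
\;+\sum_{u\text{ does not end in }c}\mu(x,u)\,[u=c^n].
\]
Only $u=c^{n+1}$ contributes to the first sum, which is therefore $f(m,n+1)$.
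The second sum vanishes if $n\ge1$, and equals $\mu(x,\emptyset)=[m=0]$ if
$n=0$.
\end{pf}

\noindent\textbf{PROOF OF THEOREM \ref{main}}

For $k\ge0$ define the polynomial
\[
F_k=\sum_{m=0}^{k}f(m,k-m)\,X^{k-2m}.
\]
The coefficient of $X^{n-m}$ in $F_{m+n}$ is $f(m,n)$, so it suffices to show
that $F_k=T^s_k(X)$.

We have $F_0=1$, and Lemma \ref{rec} with $m=n=0$ gives $F_1=(s-1)X$. For
$k\ge1$, take $n=k-m$ in Lemma \ref{rec}, multiply by $X^{k+1-2m}$, and sum
over $0\le m\le k$. Since $f(-1,k)=f(k+1,0)=0$, this gives
\[
sX\,F_k-F_{k-1}=F_{k+1}.
\]
These are the conditions of Definition \ref{cheb}. \hfill$\Box$

\medskip

As $T^2_k(X)=T_k(X)$, the case $s=2$ gives the following.

\begin{cor}
The formula of Conjecture \ref{conj} holds for all $0\le i\le j$.
\end{cor}

The remark below is not needed for Theorem \ref{main}.

\begin{rem}[the formula of McNamara and Sagan]
Let $P$ be any poset as in Section 2. Let $P_0$ be $P$ with a least element $0$
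adjoined, and let $\mu_0$ be the M\"obius function of $P_0$. Theorem 1.1 of
\cite{ms} states that, for words $x$ and $w=w_1\cdots w_n$,
\begin{equation}\label{msf}
\mu(x,w)=\sum_{\eta}\prod_{j=1}^n
\Bigl(\mu_0(\eta_j,w_j)+[\eta_j=0,\ j>1,\ w_{j-1}=w_j]\Bigr).
\end{equation}
Here $\eta$ runs over the words of length $n$ over $P_0$ which become $x$ when
their zeros are deleted. Terms in which some $\eta_j\not\le w_j$ vanish.

To prove this, fix $q\in P$ and agree that $v0=v$. Lemma \ref{zeta} is replaced
by
\begin{equation}\label{gen}
\sum_{r\in P_0}\mu_0(r,q)\,[u\le vr]=
\begin{cases}
[u^-\le v]-[u\le v] & \text{if $u$ ends in $q$},\\
0 & \text{otherwise}.
\end{cases}
\end{equation}
For empty $u$ this says $\sum_r\mu_0(r,q)=0$, which holds because $q\ne0$.
Suppose that $u$ ends in $p$. By Proposition \ref{last}, the bracket
$[u\le vr]$ equals $[u^-\le v]$ for $r\ge p$, and equals $[u\le v]$ for all
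other $r$, including $r=0$. The numbers $\mu_0(r,q)$ sum to $[p=q]$ over the
first set of $r$, and hence to $-[p=q]$ over the second. This proves
\eqref{gen}.

Multiply \eqref{gen} by $\mu(x,u)\,\mu(v,w)$ and sum over $u$ and $v$, in the
same two orders as in Lemma \ref{rec}. If $x$ ends in $p$, we obtain
\[
\mu_0(p,q)\,\mu(x^-,w)+\mu_0(0,q)\,\mu(x,w)
=\mu(x,wq)-[w\text{ ends in }q]\,\mu(x,w).
\]
If $x$ is empty, we obtain the same equation without its first term. The right
side of \eqref{msf} satisfies this recurrence too, as one sees by separating
the words $\eta$ which end in $0$ from the others. Both sides of \eqref{msf}
equal $[x=\emptyset]$ when $w$ is empty, so \eqref{msf} follows by induction on
the length of $w$.
\end{rem}

\end{document}
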